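\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\newcommand{\m}{\mathfrak m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title{\bf Log terminal quotients of surfaces\\ by finite group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the actions of finite group schemes on $k[[u,v]]$, in characteristic $p>0$, which fix the closed point, are free elsewhere, and have a log terminal quotient. For a finite group of order divisible by $p$ the quotient is a rational double point, with exactly one exception. This solves the log terminal and canonical cases of a problem of Yasuda in dimension two. It also decides which rational double points are quotients of this kind, and shows that the action is unique, answering questions of Liedtke, Martin and Matsumoto.

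A bound on discrepancies leads first to a subgroup of order $p$, and then to a homogeneous vector field.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper determines the log terminal quotient singularities of dimension two in positive characteristic. Let $k$ be an algebraically closed field, put $S=k[[u,v]]$, and call $\m$ its maximal ideal. An action of a finite $k$-group scheme $G$ on $\Spec S$ is \emph{very small} if it fixes the closed point, meaning that the ideal $\m$ is $G$-stable, and is free on the punctured spectrum. Write $X=\Spec S^G$. In characteristic $0$ such an action is linear in suitable coordinates. The possible groups were listed by Brieskorn \cite{Br}, and the quotients are precisely the log terminal surface singularities \cite{Ka1}.

From now on $k$ has characteristic $p>0$. If $G$ is linearly reductive, the action is still linearizable and $X$ is $F$-regular, hence log terminal; these quotients are classified in \cite{LMM1}. For other $G$ the action cannot be linearized, and $X$ need not even be rational. Yasuda asks when a wild quotient singularity is log terminal or canonical (\cite{Ya}, Problem 3.1). He singles out the actions of $\Z/p$ on $S$ as the first nonlinear case, where there are partial results of Artin \cite{Ar1} for $p=2$ and of Peskin \cite{Pe} for $p=3$.

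In \cite{Ar2} Artin classifies the rational double points and computes their local fundamental groups and universal coverings. We use his notation, and the following part of his results (\cite{Ar2}, \S\S4--5; see also \cite{LMM2}).

\begin{theorem}[Artin]\label{artin}
The rational double points which are quotients of $\Spec S$ by a very small action of a finite group of order divisible by $p$ are the following; the group is given in brackets.
\[
\begin{array}{ll}
p=2:& D_{4s}^{s}\ [\Z/2]\ \ (s\ge1),\quad E_6^1\ [\Z/6],\quad E_7^3\ [\Z/4],\quad E_8^2\ [\Z/2],\quad E_8^4\ [\Z/3\rtimes\Z/4];\\
p=3:& E_6^1\ [\Z/3],\quad E_7^1\ [\Z/6],\quad E_8^2\ [\mathrm{SL}_2(\F_3)];\\
p=5:& E_8^1\ [\Z/5].
\end{array}
\]
\end{theorem}

Here the singularity determines the action, since the punctured spectrum of $S$ is the universal covering of that of $S^G$.

Group schemes are studied by Liedtke, Martin and Matsumoto in \cite{LMM2}. They ask which rational double points are quotients by very small actions, and whether the group scheme and the action are then unique (\cite{LMM2}, Questions 1.1). Their classification excludes the points $D_n^r$ with $2<4r<n$ in characteristic $2$, and they leave open the uniqueness of the action when $G$ is neither \'etale nor linearly reductive.

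Less is known when $X$ is not Gorenstein. The local fundamental group of a log terminal surface singularity is always finite \cite{CY}. However, in characteristics $2$ and $3$ its index one cover need not be log terminal \cite{Ka2}, so the usual reduction to rational double points is not available.

Two kinds of examples enter our statement. For the first, let $p=2$ and $s\geq 1$, and define $x,y\in\m$ by $x=u^2+y^su$ and $y=v^2+xv$. As in \cite{Ar1}, there is a $k[[x,y]]$-linear involution
\begin{equation}\label{sigmas}
\sigma_s(u)=u+y^s,\qquad \sigma_s(v)=v+x
\end{equation}
of $S$. The quotient by $\sigma_2$ has equation $z^2+xy^2z+x^3+y^5=0$, and is $E_8^2$. If $\zeta$ is a primitive $7$th root of $1$, then $\sigma_2$ commutes with $(u,v)\mapsto(\zeta u,\zeta^2v)$. We call the resulting action of $\Z/14$ the \emph{exceptional action}.

For the second, consider the following table. In it $s\ge1$, $\zeta$ is a primitive $m$th root of $1$, and $\omega$ is a primitive cube root of $1$ such that $\omega\zeta$ has order $m$.
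\[
\begin{array}{c|c|l|l|c|l|l}
 &p&H&z&\text{weights}&m&\text{generator of }\mu_m\\ \hline
1&2&u^2\partial_u+v^{2s}\partial_v&u^2v+uv^{2s}&(2s-1,1)&\text{prime to }4s-2&(\zeta^{2s-1},\zeta)\\
2&2&v^2\partial_u+u^2\partial_v&u^3+v^3&(1,1)&\text{odd, }3\mid m&(\zeta,\omega\zeta)\\
3&2&v^4\partial_u+u^2\partial_v&u^3+v^5&(5,3)&\text{prime to }30&(\zeta^5,\zeta^3)\\
4&3&v\partial_u+u^3\partial_v&v^2+u^4&(1,2)&3\nmid m,\ 4\nmid m&(\zeta,(-1)^{m+1}\zeta^2)\\
5&5&v\partial_u+u^2\partial_v&v^2+u^3&(2,3)&\text{prime to }30&(\zeta^2,\zeta^3)
\end{array}
\]
In each row $H^p=0$, so $H$ defines an action of $\alpha_p$. Its ring of invariants is $k[[u^p,v^p,z]]$, which is of type $D_{4s}^0$, $D_4^0$, $E_8^0$, $E_6^0$, $E_8^0$ respectively; these $\alpha_p$-quotients are known (\cite{Ma}, \cite{LMM2}). The diagonal group $\mu_m$ normalizes $\alpha_p$. We call the resulting actions of $\alpha_p\rtimes\mu_m$ the \emph{model actions}.

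Actions are always considered up to changes of coordinates and isomorphisms of group schemes.

\begin{main}
Let $G$ be a finite $k$-group scheme which is not linearly reductive, with a very small action on $\Spec S$. The quotient $X$ is log terminal if and only if one of the following holds.
\begin{enumerate}
\item[(a)] $G$ is constant, and $X$ is one of the rational double points of Theorem \ref{artin}.
\item[(b)] $p=2$, $G=\Z/14$, and the action is the exceptional one.
\item[(c)] $G=\alpha_p\rtimes\mu_m$, and the action is a model action.
\end{enumerate}
\end{main}

Thus, among the quotients by groups of order divisible by $p$, in all characteristics together, exactly one is log terminal without being canonical. It has index $7$. The theorem also answers Questions 1.1 of \cite{LMM2}: no $D_n^r$ with $2<4r<n$ is a very small quotient, and the action is always unique (Corollary \ref{rdp}). Yasuda's Problem 3.3 is answered in Corollary \ref{cyclic}.

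It matters that the closed point is fixed as a subscheme. In \cite{LMM2} the point $E_8^1$ in characteristic $3$ is listed as a quotient by a group scheme of order $9$. By the Main Theorem such an action cannot preserve $\m$, and Subsection \ref{hyp} confirms this by an independent argument. We do not classify actions which fix the closed point only set-theoretically, actions with fixed curves, or log canonical quotients.

\smallskip
The paper is arranged as follows. In Section 2 we bound the discrepancy of a monomial valuation by means of the trace from $S$ to $S^G$. This forces $G$ to act almost faithfully on $\m/\m^2$. Section 3 treats odd $p$, where the unipotent part of $G$ turns out to have order $p$, and its leading term controls the rest of the group. In Section 4 we treat $p=2$, where the same role is played by the kernel of the linear representation. Section 5 contains the applications. A rigidity property of the vector fields $H$ is proved in the Appendix.

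\section{General constructions}

\emph{Notation.} Except in Subsection \ref{hyp}, all actions on $S$ are very small. This property passes to subgroup schemes. We write $kG$ for the dual of the Hopf algebra of $G$, and $I_G$ for its augmentation ideal; they act on $S$ by $S^G$-linear operators. We call $N$ the kernel of $G\to\GL(\m/\m^2)$. It is unipotent, since it acts trivially on each $\m^i/\m^{i+1}$.

If $C$ is unipotent of order $p$, then $kC=k[\theta]/(\theta^p)$, where $\theta=\sigma-1$ for $C=\langle\sigma\rangle=\Z/p$, and $\theta$ is a derivation for $C=\alpha_p$. The fixed scheme of $C$ is defined by the $\m$-primary ideal $(\theta u,\theta v)$.

Coordinates $u,v$ and coprime positive \emph{weights} $(a,b)$ define a monomial valuation $w$, with $w(u)=a$ and $w(v)=b$. An operator $\varphi$ has \emph{degree $\ge j$} if $w(\varphi f)\ge w(f)+j$ for all $f$. To check that all elements of $I_G$ have degree $\ge j\ge0$ it is enough to take $f=u,v$, because the coaction is a ring homomorphism. If $\theta$ has degree $\ge j\ge1$, it induces a derivation of degree $j$ of the graded ring $k[u,v]$, its \emph{leading form}. This derivation has vanishing $p$th power, and it kills the leading forms of the invariants.

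Two standard facts will be used throughout.
\begin{enumerate}
\item[(i)] If $G^0\subseteq G'\subseteq G$, then $\Spec S^{G'}\to X$ is \'etale in codimension one. So if $X$ is log terminal, so is $\Spec S^{G'}$. The converse holds when $G'$ is normal of index prime to $p$ (\cite{Ko}, Corollary 2.43).
\item[(ii)] A group of order prime to $p$ acts linearly in suitable coordinates. Hence none of its nontrivial elements has the eigenvalue $1$.
\end{enumerate}

\subsection{Traces and discrepancies}

For $G$ of order $p$ the following inequality amounts to the Hurwitz formula, or to the formula of Rudakov and Shafarevich \cite{RS}.

\begin{proposition}\label{bound}
Fix weights $(a,b)$ for which $kG$ has degree $\ge0$. Let
$1=G_0\lhd G_1\lhd\dots\lhd G_n\lhd G$
be a chain in which each $G_i/G_{i-1}$ is unipotent of order $p$, and suppose that $I_{G_i}$ has degree $\ge j_i$. If $X$ is log terminal, then
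\[
(p-1)(j_1+\dots+j_n)<a+b .
\]
\end{proposition}

\begin{proof}
Put $G_{n+1}=G$, and call $d$ the left hand side. A nonzero left integral of $k(G_i/G_{i-1})$ gives an $S^{G_i}$-linear map $t_i:S^{G_{i-1}}\to S^{G_i}$. Over the punctured spectrum it generates the $S^{G_{i-1}}$-module of all such maps. Indeed, this can be checked after a base change which trivializes the torsor, and then it is the theorem of Larson and Sweedler \cite{LS}.

For $i\le n$ we can take for $t_i$ the restriction of the $(p-1)$th power of an element of $I_{G_i}$, while $t_{n+1}$ is the restriction of an element of $kG$. Hence $T=t_{n+1}\circ\dots\circ t_1$ has degree $\ge d$, and it generates $\Hom_{S^G}(S,S^G)$ over the punctured spectrum.

Let $K\subset L$ be the fraction fields of $S^G\subset S$. Since $L=KS$, the inequality $w(Tf)\ge w(f)+d$ holds on $L$. The extension $L/K$ is normal with automorphism group $G(k)$, which preserves $w$; so $w$ is the only extension of $w|_K$. Choose a normal proper birational model $X'\to X$ on which the centre of $w|_K$ is a divisor $F$, and let $Y$ be the normalization of $X'$ in $L$. There is one divisor $E\subset Y$ over $F$, and we have $w=\ord_E$ and $w|_K=e\ord_F$ for some $e\geq1$.

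Let $\xi$ be a rational section of $\omega_{X'}$ which is a generator at the generic point of $F$. By duality $\omega_Y=\mathcal Hom(\mathcal O_Y,\omega_{X'})$, so $f\mapsto T(f)\xi$ is a rational section $\eta$ of $\omega_Y$. If $w(f)\ge1-d-e$, then $w(Tf)>-e$, so that $Tf$ is regular along $F$. Therefore $\ord_E\eta\ge d+e-1$.

The divisor of $\eta$ on $\Spec S$ is the pullback of the divisor of $\xi$ on $X$. The discrepancy of $E$ over $\Spec S$ is $a+b-1$. Calling $c$ the discrepancy of $F$ over $X$, we get
\[
a+b-1=\ord_E\eta+ec\ge d-1+e(c+1),
\]
and $c+1>0$ by hypothesis.
\end{proof}

\subsection{The basic reductions}

\begin{lemma}\label{two}
Let $p=2$, and let $C$ be unipotent of order $2$. Put $\lambda=1$ if $C=\Z/2$, and $\lambda=0$ if $C=\alpha_2$.
\begin{enumerate}
\item[(1)] In suitable coordinates, which are arbitrary when $C=\alpha_2$,
\[
S^C=k[[\,u^2+\lambda u\,\theta u,\ \ v^2+\lambda v\,\theta v,\ \ u\,\theta v+v\,\theta u\,]].
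\]
\item[(2)] $C$ acts trivially on $\m/\m^2$. There is an additive endomorphism $\psi$ of $\m/\m^2$, semilinear for the inverse of Frobenius, with $\theta f\equiv\psi(f)^2\pmod{\m^3}$ for $f\in\m$.
\item[(3)] If $C=\alpha_2$, there are coordinates in which $\theta u$ and $\theta v$ are squares.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\Z/2$, part (1) is contained in the theorem of \cite{Ar1}. Let $C=\alpha_2$, and put $a=\theta u$, $b=\theta v$, $z=\theta(uv)=ub+va$. These are invariant because $\theta^2=0$. As $a$ and $b$ are coprime, the differential of an invariant is a multiple of $\eta=b\,du+a\,dv$. Hence $dz=\eta+u\,db+v\,da$ is a unit times $\eta$. So the hypersurface $k[[u^2,v^2,z]]$ has an isolated singularity, and is normal. It has index $2$ in $S$, hence equals $S^C$.

By (1) we have $\theta(S)\subseteq S^C\cap\m\subseteq\m^2$. Using (1) again, every element of $S^C\cap\m$ is congruent modulo $\m^3$ to the square of a linear form. This gives (2). For (3), write $\theta u=f^2+g^2z$ and replace $u$ by $u+g^2uv$; do the same for $v$.
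\end{proof}

\begin{lemma}\label{three}
Let $p=3$, and let $C$ be unipotent of order $3$. Suppose that $u$ and $v=\theta u$ are coordinates, and put $f=\theta v$. Then the length $i=\ord f(u,0)$ of the fixed scheme is divisible by $3$.
\end{lemma}

\begin{proof}
The element $f=\theta^2u$ is invariant, so $C$ acts on $B=S/(f)$, fixing $v$. The ring $B$ is free of rank $i$ over $k[[v]]$, and $C$ acts freely on the $k((v))$-scheme $\Spec B[1/v]$.
\end{proof}

\begin{proposition}\label{structure}
Suppose that $X$ is log terminal and $G$ is not linearly reductive.
\begin{enumerate}
\item[(1)] $N$ is trivial if $p$ is odd, and has order at most $2$ if $p=2$.
\item[(2)] $G^0$ is unipotent, and its Lie algebra has dimension at most $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For the weights $(1,1)$ the ideal $I_N$ has degree $\ge1$. If $N$ has order $p^n$, Proposition \ref{bound} gives $(p-1)n<2$.

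(2) Two independent elements of the Lie algebra would give vector fields which vanish at the closed point and are independent at all other points. Their determinant would vanish exactly at the closed point, which is impossible. So the dimension is at most $1$. The successive quotients of the Frobenius kernels of $G^0$ are then all $\alpha_p$ or all $\mu_p$. In the first case $G^0$ is unipotent; in the second it is connected and linearly reductive, hence diagonalizable.

Suppose that $G^0$ is diagonalizable and nontrivial. Since $G$ is not linearly reductive, there is a $\sigma\in G(k)$ of order $p$. It centralizes $\mu_p\subseteq G^0$, so it preserves the corresponding $\Z/p$-grading of $S$. By freeness, homogeneous coordinates have nonzero degrees. Put $\theta=\sigma-1$.

If $p=2$, then $\langle\sigma\rangle=N$ by Lemma \ref{two}. For homogeneous coordinates, $\theta u$ and $\theta v$ are odd elements of $\m^2$, so they lie in $\m^3$. Thus $\theta$ has degree $\ge2$ for the weights $(1,1)$, against Proposition \ref{bound}.

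If $p$ is odd, $G$ embeds in $\GL_2$. The element $\sigma$ has odd order, so it preserves each eigenspace of $G^0$, and it is not diagonalizable. Therefore $G^0$ acts by scalars, and we may replace $G$ by $G^0\times\langle\sigma\rangle$. Take coordinates $u$ and $v=\theta u$ which are eigenvectors of $G^0$. All monomials of $f=\theta v\in\m^2$ have degree $\equiv1\pmod p$, so $f\in\m^{p+1}$. For the weights $(2,p+2)$ the operator $\theta$ has degree $\ge p$. Hence $(p-1)p<p+4$, that is, $p=3$. But then $\ord f(u,0)\equiv1\pmod3$, against Lemma \ref{three}.
\end{proof}

\subsection{The model actions}

In each row of the table, $H$ is a nonzero constant multiple of $z_v\partial_u-z_u\partial_v$, and $z_u$, $z_v$ are coprime. So $k[u^p,v^p,z]$ is normal of index $p$ in $k[u,v]$, and is the kernel of $H$.

The actions in cases (b) and (c) are very small. Their quotients are quotients of rational double points by groups of order prime to $p$, acting freely off the closed point. They are log terminal by (i). This proves the ``if'' part of the Main Theorem. For the converse we will recognize the actions by their leading forms.

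\begin{proposition}\label{model}
Let $G=\alpha_p\rtimes\Gamma$, where $\Gamma$ has order prime to $p$ and acts diagonally on $u,v$. Suppose that, for the weights of some row, the generator $\theta$ of $k\alpha_p$ has leading form $H$. In row $2$ suppose also that $\Gamma$ is not scalar. Then the action is a model action.
\end{proposition}

\begin{proof}
By Proposition \ref{rigid} we may assume $\theta=H$. By (ii), $\Gamma$ is cyclic of some order $m$, generated by a pair $(\alpha,\beta)$ of primitive $m$th roots of $1$. The condition that $H$ be an eigenvector reads, in the five rows,
\[
\alpha=\beta^{2s-1},\qquad \alpha^3=\beta^3,\qquad \alpha^3=\beta^5,\qquad \alpha^4=\beta^2,\qquad \alpha^3=\beta^2 .
\]
Comparing the orders of the two sides gives the last two columns of the table.
\end{proof}

\begin{lemma}\label{graded}
Let $C=\Z/p$. Suppose that $\theta$ has the leading form $H$ of row $3$, $4$ or $5$, and that some invariant has leading form $z$. Then $S^C$ is a rational double point of type $E_8$, $E_6$ or $E_8$ respectively.
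\end{lemma}

\begin{proof}
The norms of $u$ and $v$ have leading forms $u^p$ and $v^p$. Hence the graded ring of $S^C$ is all of $\ker H=k[u^p,v^p,z]$. So $S^C$ is a hypersurface, and the leading form of its equation is the weighted homogeneous equation of the stated type. Such a hypersurface is a rational double point of that type (\cite{Li}, \S24).
\end{proof}

\section{The main theorem: the case of odd characteristic}

In this section $p$ is odd, $G$ is not linearly reductive, and $X$ is log terminal. By Proposition \ref{structure}, $G$ embeds in $\GL_2$.

Let $P$ be a Sylow $p$-subgroup of $G(k)$. The group scheme $U=G^0\rtimes P$ is unipotent and nontrivial, and $S^U$ is log terminal. Choose a central subgroup $C\subseteq U$ of order $p$. The operator $\theta$ is nonzero and nilpotent on $\m/\m^2$, so we can take coordinates $u$ and $v=\theta u$. We put $f=\theta v\in\m^2$ and $i=\ord f(u,0)$.

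\begin{lemma}
We have $p\le5$ and $U=C$.
\end{lemma}

\begin{proof}
Let $p^n$ be the order of $U$. The line in $\m/\m^2$ fixed by $U$ is spanned by $v$, so $I_Uu\subseteq(v)+\m^2$ and $I_Uv\subseteq\m^2$. Thus $I_U$ has degree $\ge1$ for the weights $(2,3)$, and $(p-1)n<5$ by Proposition \ref{bound}. This leaves only the case $p=3$ to consider.

There $i\ge3$ by Lemma \ref{three}, so $\theta$ has degree $\ge1$ for the weights $(1,2)$. If $\varphi\in I_U$, then $\varphi u$ has weight $\ge2$, and $\varphi v=\theta\varphi u$ has weight $\ge3$. So $I_U$ has degree $\ge1$, and $2n<3$.
\end{proof}

\begin{lemma}\label{odd}
\begin{enumerate}
\item[(1)] We have $(p,i)=(3,3)$ or $(5,2)$.
\item[(2)] For any action of $C$ with these values of $(p,i)$, after rescaling $u$, the leading form of $\theta$ is the derivation $H$ of row $4$ or $5$. If $C=\Z/p$, then $S^C$ is a rational double point.
\end{enumerate}
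\end{lemma}

\begin{proof}
Let $p=5$. If $i\ge3$, then $\theta$ has degree $\ge1$ for the weights $(1,2)$, against Proposition \ref{bound}. If $i=2$, its leading form for the weights $(2,3)$ is $v\partial_u+cu^2\partial_v$ with $c\ne0$, and we can make $c=1$. The invariant $\theta^4u$ has leading form $H^4u=2z$.

Let $p=3$, and take the weights $(1,2)$. The part of $f$ of weight $3$ is $f_3=cu^3+c'uv$. Since $f$ is invariant, $f_3$ is killed by the leading form $v\partial_u+f_3\partial_v$. This gives $c'(v^2+uf_3)=0$, so $c'=0$. If $c=0$, then $i\ge6$ by Lemma \ref{three}, and $f\in(u^6,u^2v,v^2)$. In that case $\theta$ has degree $\ge2$ for the weights $(1,3)$, against Proposition \ref{bound}. If $c\neq0$, that is if $i=3$, we can make $c=1$. For $C=\Z/3$ the element $v^2-2uf-vf$ is invariant, and its leading form is $z$.

In both cases the last assertion follows from Lemma \ref{graded}.
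\end{proof}

\begin{lemma}\label{gor}
In any characteristic $p$, let $G$ be a constant group with Sylow $p$-subgroup $P$. If $S^P$ is Gorenstein and $G$ acts on $\m/\m^2$ with determinant $1$, then $S^G$ is Gorenstein.
\end{lemma}

\begin{proof}
The class group of $S^G$ is $H^1(G,S^*)=\Hom(G,k^*)\oplus H^1(G,1+\m)$. The canonical class is the cocycle of Jacobian determinants, so its first component vanishes. The second summand is $p$-primary, because $1+\m$ is uniquely divisible by every integer prime to $p$. Hence it injects into $H^1(P,1+\m)$, where the canonical class vanishes.
\end{proof}

\begin{proof}[Proof of the Main Theorem for odd $p$]
Suppose first that $C=\alpha_p$. Then $G=C\rtimes\Gamma$ with $\Gamma$ of order prime to $p$. The group $\Gamma$ preserves the image of $\theta$ in $\m/\m^2$, so we can choose $u$ to be an eigenvector of $\Gamma$. Then $v=\theta u$ is one too. By Lemma \ref{odd} and Proposition \ref{model} we are in case (c).

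Suppose now that $C=\langle\sigma\rangle=\Z/p$. Then $G$ is constant, and $P=C$. Let $\tau\in G$ have order prime to $p$, with $\tau\sigma\tau^{-1}=\sigma^e$ for some $e\in\F_p^*$. It preserves the line spanned by $v$ in $\m/\m^2$, hence the weight filtration. On the graded ring we have $\tau H=eH\tau$, and $\tau u=\alpha u$ for some $\alpha$. From $Hu=v$ and $Hv=u^i$ we get
\[
\tau v=e\alpha v,\qquad \alpha^{i-1}=e^2 .
\]
For $p=3$ the eigenvalues of $\tau$ are therefore $\pm1$, and they are equal by (ii). For $p=5$ they are $e^2$ and $e^3$; if $e\ne1$, some power of $\tau$ has eigenvalues $1$ and $-1$, against (ii).

So the determinant is trivial on the normalizer of $P$. Its kernel contains $P$, and by the Frattini argument it is trivial on $G$. By Lemmas \ref{odd} and \ref{gor}, $X$ is Gorenstein. Being log terminal, it is a rational double point, and we are in case (a).
\end{proof}

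\section{The main theorem: the case of characteristic $2$}

Now $p=2$, $G$ is not linearly reductive, and $X$ is log terminal. By Proposition \ref{structure}, $G$ contains a unipotent subgroup of order $2$. By Lemma \ref{two} any such subgroup lies in $N$. Hence $N$ has order $2$, and it is the only one. We write $\theta$ and $\psi$ for the operators attached to $N$.

\begin{lemma}\label{split}
Either $N=\Z/2$ and $G$ is constant, or $N=\alpha_2$ and $G=N\rtimes\Gamma$ with $\Gamma$ of odd order. In both cases $S^N$ is log terminal.
\end{lemma}

\begin{proof}
In view of the uniqueness of $N$, we only have to exclude that $G^0$ has order $\ge4$. If it did, its second Frobenius kernel would be $U=\Spec k[t]/(t^4)$. Write the coaction as $1+tD_1+t^2D_2+t^3D_3$. Then $D_1=\theta$ and $D_2(g^2)=(\theta g)^2$ for all $g$. The subgroup $N$ is central in the unipotent group $U$, so $\theta$ commutes with $D_2$.

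By Lemma \ref{two} we may assume that $\theta u$ and $\theta v$ are squares, say $\theta u=g^2$ with $g\in\m$. Then
\[
\theta(D_2u)=D_2(g^2)=(\theta g)^2=\theta(g\,\theta g).
\]
So $D_2u-g\,\theta g$ lies in $S^N\cap\m\subseteq\m^2$, and $D_2u\in\m^2$. In the same way $D_2v\in\m^2$. The linear representation of $U$ factors through $U/N=\Spec k[t^2]/(t^4)$, so it is trivial. This contradicts $N\neq U$.
\end{proof}

\begin{lemma}\label{psi}
We have $\psi\ne0$. If $\psi^2=0$, and $u,v$ are coordinates with $\psi(v)=u$, then
\[
\theta u\in u^2\m+\m^4,\qquad \theta v\in u^2+u^2\m+\m^4,
\]
and $v^4$ occurs in $\theta u$. After rescaling $u$ and $v$, the leading form of $\theta$ for the weights $(5,3)$ is the derivation $H$ of row $3$.
\end{lemma}

\begin{proof}
If $\psi=0$, then $\theta$ has degree $\ge2$ for the weights $(1,1)$, against Proposition \ref{bound}.

Let $\psi(v)=u$ and $\psi(u)=0$, so that $\theta(S)\subseteq(u^2)+\m^3$. By Lemma \ref{two} (1), every element of $S^N\cap\m$ is congruent modulo $u^2\m+\m^4$ to a linear combination of $u^2$ and $v^2$. Applied to $\theta u$ and $\theta v$, this gives the two inclusions. If $v^4$ did not occur in $\theta u$, then $\theta$ would have degree $\ge3$ for the weights $(2,1)$, against Proposition \ref{bound} for $N$. The last assertion follows, since the other monomials of $u^2\m+\m^4$ have weight $>12$.
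\end{proof}

We will use the fact that a subgroup of odd order of $\GL_2(k)$ is diagonalizable, since the degrees of its irreducible representations are odd.

\subsection{Constant groups}

Suppose $N=\Z/2$. Then $N$ is central, so the action of $G/N$ on $\m/\m^2$ commutes with $\psi$. There are three possibilities.

\smallskip
\emph{$\psi$ is bijective.} The fixed vectors of $\psi$ form an $\F_2$-structure on $\m/\m^2$, so $G/N\subseteq\GL_2(\F_2)$. Hence the determinant is trivial, and a Sylow $2$-subgroup $P$ has order at most $4$. We claim that $S^P$ is Gorenstein. By Lemma \ref{gor} this puts us in case (a).

Since $S^N$ is a hypersurface, the index of the log terminal singularity $S^P$ divides $2$. Suppose it is $2$. On the minimal resolution all discrepancies are then negative, so they all equal $-1/2$. By adjunction, an exceptional curve $E$ which meets $n$ others has $-E^2=4-n$. Hence $n\le2$, and the resolution graph is a chain. A log terminal surface singularity whose graph is a chain is $F$-regular (\cite{Ha}, Theorem 1.1), so $S^P$ is a direct summand of its finite extension $S$. But $\Hom_{S^P}(S,S^P)$ is generated over $S$ by the trace, which takes values in $\m$. This is a contradiction.

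\smallskip
\emph{$\psi$ has rank one and $\psi^2\ne0$.} Choose a basis with $\psi(u)=u$ and $\psi(v)=0$. The group $G/N$ is diagonal in this basis, so it has odd order. It fixes $u$, which is the only nonzero fixed vector of $\psi$. By (ii), $G=N$. So $X$ is a hypersurface, and we are in case (a).

\smallskip
\emph{$\psi^2=0$.} Take coordinates as in Lemma \ref{psi}, and the weights $(3,2)$. Then $\theta$ has degree $\ge4$. A Sylow $2$-subgroup $P$ preserves the line spanned by $u$, so $I_P$ has degree $\ge1$. Proposition \ref{bound} shows that $P=N$.

Hence $G=N\times\Gamma$ with $\Gamma$ of odd order, and we can take $u,v$ to be eigenvectors of $\Gamma$, with characters $\alpha,\beta$. Since $u^2$ occurs in $\theta v$ and $v^4$ occurs in $\theta u$, we have $\beta=\alpha^2$ and $\alpha=\beta^4$. So $\Gamma$ is trivial or has order $7$. If it is trivial, we are again in case (a).

Suppose that $\Gamma$ has order $7$. The invariant $u\,\theta v+v\,\theta u$ has leading form $u^3+v^5$. So $S^N$ is $E_8^2$, by Lemma \ref{graded} and Theorem \ref{artin}, and we may assume $N=\langle\sigma_2\rangle$. Let $Z$ be the centralizer of $\sigma_2$ in $\operatorname{Aut}_kS$. As above, its elements have eigenvalues $(\alpha,\alpha^2)$ on $\m/\m^2$. The kernel of $\alpha:Z\to k^*$ therefore consists of automorphisms with unipotent linear part. It has a complete filtration by normal subgroups of $Z$ whose quotients are $\F_2$-vector spaces. The first cohomology of $\Z/7$ in such a space vanishes. By successive approximation, any two subgroups of order $7$ in $Z$ are conjugate, as both map onto $\mu_7$. So we are in case (b).

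\subsection{Nonreduced groups}

Suppose $G=\alpha_2\rtimes\Gamma$ with $\Gamma$ of odd order. In this subsection all coordinates are eigenvectors of $\Gamma$. By Proposition \ref{model} it is enough to find coordinates in which $\theta$ has the leading form of row $1$, $2$ or $3$. If $\psi^2=0$, this is Lemma \ref{psi}.

\smallskip
\emph{$\psi$ is bijective.} Take the weights $(1,1)$. If $\Gamma$ is scalar, a basis of fixed vectors of $\psi$ gives row $1$ with $s=1$. Otherwise $u,v$ have characters $\alpha\ne\beta$, and $\alpha^2\ne\beta^2$. The leading form is an eigenvector of $\Gamma$, and is a combination of
\[
u^2\partial_u,\qquad v^2\partial_v,\qquad v^2\partial_u,\qquad u^2\partial_v,
\]
whose characters are $\alpha$, $\beta$, $\beta^2/\alpha$, $\alpha^2/\beta$. The first two terms cannot both occur, so the last two must occur, $\psi$ being bijective. This in turn excludes the first two. After rescaling we get row $2$.

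\smallskip
\emph{$\psi$ has rank one and $\psi^2\ne0$.} There are coordinates with $\theta u\equiv u^2$ and $\theta v\equiv0$ modulo $\m^3$. Consider all such coordinates, and all $t\ge1$ such that $\theta$ has degree $\ge t$ for the weights $(t,1)$. The value $t=1$ is possible, and $t$ is bounded by the length of $S/(\theta u,\theta v)$. Take $t$ maximal. The leading form is
\[
(u^2+c_1uv^t+c_2v^{2t})\,\partial_u+c_3v^{t+1}\partial_v ,
\]
where all $c_j$ vanish if $t=1$. Its square is zero, which gives $c_1=0$ and $(t+1)c_3^2=0$. If $c_2\ne0$, then $u^2$ and $v^{2t}$ have the same character, hence so do $u$ and $v^t$. Replacing $u$ by $u+\gamma v^t$, where $\gamma^2+tc_3\gamma=c_2$, we make $c_2=0$.

Suppose $c_3=0$. By Lemma \ref{two} we can write $\theta u=f^2+g^2(u\,\theta v+v\,\theta u)$, and the element in parentheses has leading form $u^2v$, of weight $2t+1$. So $v^{2t+1}$ does not occur in $\theta u$. It follows that $\theta$ has degree $\ge t+1$ for the weights $(t+1,1)$, against the choice of $t$.

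Thus $c_3\ne0$, and $t=2s-1$ is odd. Rescaling $v$ gives row $1$. This completes the proof of the Main Theorem. \qed

\section{Final remarks}

\subsection{Rational double points and cyclic groups}

\begin{corollary}\label{rdp}
A rational double point is a quotient by a very small action if and only if it is $F$-regular, or occurs in Theorem \ref{artin}, or is one of
\[
D_{4s}^0,\ E_6^0,\ E_8^0\ \ (p=2),\qquad E_6^0,\ E_7^0\ \ (p=3),\qquad E_8^0\ \ (p=5).
\]
In each case the group scheme and its action are unique.
\end{corollary}

\begin{proof}
For $F$-regular points, existence and uniqueness are proved in \cite{LMM1}, Theorems 11.2 and 8.1. For the others $G$ is not linearly reductive, and we have to find the Gorenstein quotients in the Main Theorem. The exceptional action has determinant of order $7$, so its quotient is not Gorenstein.

For a model action, let $\alpha,\beta,\chi$ be the eigenvalues of the generator of $\mu_m$ on $u,v,z$. This generator acts on the residue form of the hypersurface $k[[u^p,v^p,z]]$ by $(\alpha\beta)^p\chi^{1-p}$. That is $\zeta$ in rows $1$, $3$ and $5$, it is $\omega^2\zeta$ in row $2$, and it is $(-1)^{m+1}\zeta$ in row $4$. So $X$ is Gorenstein exactly when $m=1$, or $m=3$ in row $2$, or $m=2$ in row $4$. In the last two cases the invariants are generated by $z$ and by elements $q,r$, as follows:
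\[
q=u^6,\ r=u^2v^2,\quad q^2+qz^2+r^3=0;\qquad\qquad q=u^3v^3,\ r=u^6,\quad q^2+r^3=rz^3 .
\]
These are $E_6^0$ and $E_7^0$. No singularity arises twice.
\end{proof}

Problem 3.3 of \cite{Ya} asks whether log terminality of a quotient by $\Z/p$ depends only on the number of Jordan blocks of the linear part and on the order up to which the action is linearizable.

\begin{corollary}\label{cyclic}
For $p=2$ the answer is negative. For odd $p$, the quotient by a very small action of $\Z/p$ whose fixed scheme has length $i$ is log terminal if and only if $(p,i)=(3,3)$ or $(5,2)$.
\end{corollary}

\begin{proof}
The involutions $\sigma_2$ and $\sigma_3$ of (\ref{sigmas}) are both congruent to $(u,v+u^2)$ modulo $\m^4$. The quotient by $\sigma_2$ is log terminal; that by $\sigma_3$ is not, by Lemma \ref{psi}. For odd $p$, the condition $i\le3$ forces the linear part to be nontrivial, so both implications follow from Lemma \ref{odd}.
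\end{proof}

\subsection{The hypothesis on the fixed point}\label{hyp}

The next result does not depend on the preceding sections, and holds in any dimension. Its second part shows that a very small quotient determines its group scheme, which is asked in \cite{LMM2}, Questions 1.2.

\begin{proposition}\label{degree}
Let $A$ and $A'$ be power series rings over $k$ in $d\ge2$ variables. Let a finite group scheme $G$ act on $\Spec A$, freely off the closed point.
\begin{enumerate}
\item[(1)] If $A'$ is a finite extension of $A^G$ of degree $n$, then the order of the stabilizer of the closed point of $\Spec A$ divides $n$.
\item[(2)] If $A^G=A'^{\,G'}$ and both actions are very small, then $G\simeq G'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Pull the $G$-torsor over the punctured spectrum of $A^G$ back to that of $A'$. On a regular scheme, torsors under finite flat group schemes extend across closed subsets of codimension $\ge2$ (\cite{MB}, Lemme 2). So we get a $G$-torsor $\Spec B\to\Spec A'$. The ring $B$ is Cohen--Macaulay, so it is the ring of functions on the fibre product of the two punctured spectra. Hence there is a finite equivariant homomorphism $A\to B$, and $B$ is free over $A$, of rank $n$. The stabilizer acts freely on the closed fibre $\Phi$ of $\Spec B\to\Spec A$, which has length $n$. This proves (1).

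In case (2), by symmetry $\Spec B$ is a $G'$-torsor over $\Spec A$. So $\Phi$ is a trivial $G'$-torsor with a free commuting action of $G$, and this embeds $G$ in $G'$. In the same way $G'$ embeds in $G$.
\end{proof}

We apply this to $E_8^1$ in characteristic $3$, whose equation is $F=z^2+x^3+y^5+x^2y^3$. Give $u,v$ the weights $(2,5)$, and start from
\[
x=-v^2-u^5,\qquad y=u^3,\qquad z=v^3 .
\]
Then $F(x,y,z)$ has weight $38$. The leading forms of $F_z$ and $F_y$ are $2v^3$ and $2u^{12}$, and every monomial of weight $>32$ lies in $(v^3,u^{12})$. So we can raise the weight of $F(x,y,z)$ indefinitely by adding terms of higher weight to $y$ and $z$.

In the limit $S$ becomes a finite extension of the local ring of $E_8^1$. These two rings have ranks $9$ and $3$ over $k[[y,z]]$, so the degree is $3$. By Proposition \ref{degree}, a group scheme of order $9$ which acts freely off the closed point with quotient $E_8^1$ cannot fix that point.

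\section{Appendix: Rigidity of the model vector fields}

We fix a row of the table, with its weights, and call $d$ the weight of $z$. The derivation $H$ is homogeneous, of degree $h=2s-1,\,1,\,7,\,1,\,1$ in the five rows. By inspection, the ideal $(z_u,z_v)$ contains every monomial of weight $\ge d$.

\begin{lemma}\label{exact}
Let $e\in k[u,v]$ be homogeneous, with $H^{p-1}e=0$. Suppose that its weight is positive if $p$ is odd, and at least $d$ if $p=2$. Then $e$ lies in the image of $H$.
\end{lemma}

\begin{proof}
The image of $H^{p-1}$ is an ideal of $\ker H=k[u^p,v^p,z]$. For $p=2$ it contains $z=H(uv)$ and the monomials $z_v=Hu$ and $z_u=Hv$, which are squares. So it contains every element of $\ker H$ of weight $\ge d$.

For odd $p$ it is the ideal $(u^p,v^p,z)$, because
\[
\begin{array}{llll}
H^2(u)=u^3,&H^2(u^2)=2z,&H^2(u^2v)=2v^3&(p=3),\\
H^4(u)=2z,&H^4(u^3)=4u^5,&H^4(u^4v)=4v^5&(p=5).
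\end{array}
\]
Let $P$ and $Q$ be the Hilbert series of $k[u,v]$ and of $\ker H$:
\[
\begin{array}{lll}
P=\dfrac1{(1-t)(1-t^2)},&Q=\dfrac{1+t^6}{(1-t^3)(1-t^4)}&(p=3),\\[3mm]
P=\dfrac1{(1-t^2)(1-t^3)},&Q=\dfrac{1+t^{15}}{(1-t^6)(1-t^{10})}&(p=5).
\end{array}
\]
The series of $\ker H^{p-1}$ is $P-t^{1-p}(Q-1)$, and that of its subspace $\operatorname{im}H$ is $t(P-Q)$. In both cases the difference equals $1$.
\end{proof}

\begin{proposition}\label{rigid}
Let $\Gamma$ be a finite diagonal group of order prime to $p$. Let $D$ be a derivation of $S$ with $D^p=0$ and leading form $H$, which is an eigenvector of $\Gamma$. Then some $\Gamma$-equivariant automorphism of $S$ carries $D$ to $H$.
\end{proposition}

\begin{proof}
Write $D=H+\delta+\cdots$, where $\delta$ is homogeneous of degree $h+n$ with $n>0$, and the other terms have higher degree. The part of $D^p$ of degree $ph+n$ is
\[
\sum_{j=0}^{p-1}H^j\delta H^{p-1-j}=(\operatorname{ad}H)^{p-1}(\delta),
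\]
so this vanishes. We claim that $\delta=[H,\xi]$ for a derivation $\xi$ of degree $n$.

Evaluating at $z$ gives $H^{p-1}(\delta z)=0$. By Lemma \ref{exact}, $\delta z=Hg$ with $g$ of weight $d+n$. Since $g\in(z_u,z_v)$, we have $g=\xi_1z$ for a derivation $\xi_1$ of degree $n$. Now $\delta-[H,\xi_1]$ kills $z$, so it equals $eH$ with $e$ of weight $n$. Applying $(\operatorname{ad}H)^{p-1}$ shows that $H^{p-1}e=0$.

If $p$ is odd, then $e=Hg'$ by Lemma \ref{exact}, and $eH=[H,g'H]$. If $p=2$, let $\epsilon$ be the weighted Euler derivation. Since $He=0$ and $h$ is odd, $[H,e\epsilon]=eH$. This proves the claim.

The derivations $H$ and $\delta$ have the same character under $\Gamma$, so we may replace $\xi$ by its invariant component. The automorphism $\varphi:(u,v)\mapsto(u+\xi u,v+\xi v)$ is then equivariant, and $\varphi D\varphi^{-1}-H$ has degree $>h+n$. Repeating the argument gives a sequence of automorphisms whose product converges.
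\end{proof}

\end{document}
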